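\documentclass[aps,prd,showkeys]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Dynamical system analysis of discrete quintessence: stability thresholds, global dynamics and a map valid for every step size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study discrete versions of the quintessence model with potential $V_0e^{-\lambda\phi}$ and a fluid of barotropic index $\gamma$. For the Euler map with arbitrary step $h$, we determine the stability of every fixed point, including the scaling point, outside a parameter set of codimension two. We then prove a sharp global dichotomy. If $\lambda^2\le 3\gamma^2/2$ and $h\le 1/12$, every physical orbit with nonzero potential energy converges to the scalar field dominated point. If $\lambda^2>3\gamma^2/2$, an open set of physical orbits diverges for every $h>0$, however small. Finally, we construct a map whose orbits remain physical and have the same limits as the continuous solutions, for all $\lambda$, all $0<\gamma<2$ and all $h>0$. The recently reported change of stability of the late-time attractor is therefore a property of the Euler scheme and not of the cosmological model.
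\end{abstract}

\keywords{Quintessence, Discrete dynamical system, Global stability, Flip bifurcation, Neimark--Sacker bifurcation}

\maketitle

\section{Introduction}

The Friedmann equations for a scalar field and a fluid can seldom be solved in closed form. Their late-time behavior is usually found by passing to an autonomous system and locating its attractors \cite{Bahamonde}. For an exponential potential this program is complete. Copeland, Liddle and Wands \cite{CLW} classified the critical points, and Alho, Lim and Uggla \cite{ALU} established the global dynamics by means of monotone functions.

Chakraborty, Mishra and Chakraborty \cite{CMC} replaced this flow by its Euler map with unit step. Using center manifolds and the Schwarzian derivative, they concluded that the stability of the late-time attractor changes. Their analysis is local and concerns one step size. They examined the scaling point only through plots at a few parameter values and left its nonhyperbolic cases open. We know of no later treatment of this map.

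The present work contains three results. Theorem~\ref{T:local} gives the local stability for all step sizes, with closed formulas on every flip and Neimark--Sacker boundary. At unit step it leaves only finitely many parameter pairs undecided, and it corrects several conclusions of \cite{CMC}. Theorem~\ref{T:global} determines exactly for which models a small enough step makes the Euler map globally convergent. Theorem~\ref{T:new} gives a map with the correct late-time dynamics for every model and every step.

Section~\ref{S:back} recalls the model, and Section~\ref{S:map} introduces the Euler map. Local stability is treated in Section~\ref{S:local} and global dynamics in Section~\ref{S:global}. Sections~\ref{S:cosmo} and~\ref{S:end} contain the cosmological implications and concluding remarks. The stability criteria and normal form calculations are in the appendices.

\section{Background of the quintessence model}\label{S:back}

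Consider a flat FLRW universe containing a scalar field with $V=V_0e^{-\lambda\phi}$, $V_0>0$, and a fluid with $p_m=(\gamma-1)\rho_m$. We assume $0<\gamma<2$ throughout. In units $8\pi G=1$,
\[
3H^2=\tfrac12\dot\phi^2+V+\rho_m,\qquad 2\dot H=-\dot\phi^2-\gamma\rho_m,\qquad \ddot\phi+3H\dot\phi=\lambda V .
\]
Expanding solutions with $\rho_m>0$ tend to a scalar field dominated state if $\lambda^2\le3\gamma$, and to a scaling state if $\lambda^2>3\gamma$ \cite{CLW,ALU}.

Discretization can create behavior that a flow does not have \cite{SH}. A scheme that avoids this is called dynamically consistent \cite{Mickens}. The Euler scheme fails this test for the Lotka--Volterra equations \cite{LT}. Nonstandard schemes repair such failures, though sometimes only for small steps \cite{CP}. Implicit schemes in logarithmic variables preserve positivity \cite{Pezzella}, and convexity gives step-independent convergence for competitive Lotka--Volterra systems \cite{Hong}. We use these last two ideas in Section~\ref{S:new}.

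\section{The autonomous system, the Euler map and its fixed points}\label{S:map}

Put $x=\dot\phi/(\sqrt6H)$ and $y=\sqrt V/(\sqrt3H)$. The fluid density parameter is $\Omega=1-x^2-y^2$, so the physical states form the half-disc
\[
\mathcal H=\{x^2+y^2\le1,\ y\ge0\}.
\]
We use the abbreviations
\[
b=\frac{\lambda}{\sqrt6},\qquad g=\frac\gamma2,\qquad c=1-g,\qquad Q=x^2+g\Omega=g+cx^2-gy^2 .
\]
In the time $\tau=\ln a$ the equations are $(x',y')=3F(x,y)$, where
\begin{equation}\label{flow}
F_1=-x+by^2+xQ=-cx(1-x^2)+(b-gx)y^2,\qquad F_2=y(Q-bx).
\end{equation}
The Euler map $W$ with step $h$ is, with $k=3h$,
\begin{equation}\label{euler}
\bar x=x+kF_1,\qquad \bar y=\psi y,\qquad \psi=1+k(Q-bx).
\end{equation}
The map of \cite{CMC} is the case $h=1$. Because of the symmetry $(x,\lambda)\mapsto(-x,-\lambda)$, we take $\lambda\ge0$.

The fixed points of $W$ in $\mathcal H$ are the zeros of $F$. They are listed in Table~\ref{Tab1}, where
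\[
d=1-b^2,\qquad s=\sqrt d,\qquad j=g-b^2,\qquad \alpha=\tfrac32h(2-\gamma),\qquad T=3h\gamma\Big(1-\frac{3\gamma}{\lambda^2}\Big).
\]

\begin{table}[h]
\caption{\label{Tab1}Fixed points of $W$ and their multipliers.}
\begin{tabular}{|c|c|c|c|}\hline
Point & Existence & $(x,y)$ & Multipliers\\ \hline
$A$ & always & $(0,0)$ & $1-kc,\ \ 1+kg$\\
$B$ & always & $(1,0)$ & $1+2kc,\ \ 1+k(1-b)$\\
$C$ & always & $(-1,0)$ & $1+2kc,\ \ 1+k(1+b)$\\
$D$ & $\lambda^2<6$ & $(b,s)$ & $1-kd,\ \ 1-2kj$\\
$E$ & $\lambda^2>3\gamma$ & $(g/b,\sqrt{gc}/b)$ & roots of $\mu^2-(2-\alpha)\mu+1-\alpha+\alpha T$\\ \hline
\end{tabular}
\end{table}

An Euler step moves along a straight line, so ratios of affine functions obey simple exact recurrences. Our global analysis of $W$ rests on this observation.

\begin{prop}
Let $r=b/g$ and, when $b<1$, let $\ell=1-bx-sy$. Then
\begin{align}
\bar\Omega&=\Omega\,[1+2k(Q-g)]-k^2|F|^2,\label{I1}\\
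\bar\ell&=\psi\ell-k\,[(x-b)^2+j\Omega],\label{I2}\\
\bar x-r&=\psi(x-r)-k(x-b)(1-rx),\label{I3}\\
\bar x-1&=(x-1)\,[1+k(cx(1+x)-gy^2)]+k(b-g)y^2.\label{I4}
\end{align}
\end{prop}

\begin{proof}
Inserting the expression for $Q$ gives
\begin{align*}
xF_1+yF_2&=-\Omega(Q-g),\\
bF_1+(1-bx)(Q-bx)&=(x-b)^2+j\Omega,\\
F_1-(x-r)(Q-bx)&=-(x-b)(1-rx).
\end{align*}
Together with (\ref{euler}), these yield (\ref{I1})--(\ref{I3}). The second form of $F_1$ in (\ref{flow}) yields (\ref{I4}).
\end{proof}

By (\ref{I1}), every non-fixed point of the unit circle is sent to $\Omega<0$. We therefore regard $W$ as a map of the plane, as in \cite{CMC}, and understand stability in that sense.

\section{Stability analysis}\label{S:local}

Put $\delta=kg^2c/b^2$ and $w=\alpha-2$. The nonhyperbolic cases are governed by three polynomials:
\begin{align*}
\Psi&=(1-5c+7c^2)j^3+c^2(1-6c)j^2-c^2g(1-7c)j-2c^3g^2,\\
\Theta&=-w^3(w+1)+w\delta(2w^3+14w^2+15w+12)-\delta^2(2w^4+21w^3+63w^2+34w+8),\\
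\Phi&=-3\alpha^2(1+\alpha)+2\alpha\delta(7-14\alpha+19\alpha^2)+8\delta^2(2+12\alpha-7\alpha^2-10\alpha^3).
\end{align*}

\begin{theorem}\label{T:local}
Let $h>0$.
\begin{enumerate}
\item The points $A$, $B$ and $C$ are unstable.
\item The point $D$ is asymptotically stable if
\[
\lambda^2<3\gamma,\qquad h(6-\lambda^2)<4,\qquad h(3\gamma-\lambda^2)<2 .
\]
It is unstable if one of these inequalities is strictly reversed, or if $\lambda^2=3\gamma$. When exactly one of the last two is an equality and the other two hold:
\begin{enumerate}
\item if $h(6-\lambda^2)=4$, then $D$ is unstable for $\lambda\ne0$, and stable but not asymptotically stable for $\lambda=0$;
\item if $h(3\gamma-\lambda^2)=2$, then $D$ is asymptotically stable for $\Psi>0$ and unstable for $\Psi<0$.
\end{enumerate}
\item The point $E$ is asymptotically stable if
\[
2-4/\alpha<T<1,
\]
and unstable if one of these inequalities is strictly reversed. On the boundary:
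\begin{enumerate}
\item if $2-4/\alpha=T<1$, then $E$ is asymptotically stable for $\Theta>0$ and unstable for $\Theta<0$;
\item if $T=1$, $\alpha<4$ and $\alpha\ne2,3$, then $E$ is asymptotically stable for $\Phi<0$ and unstable for $\Phi>0$. The Neimark--Sacker bifurcation at $T=1$ is supercritical in the first case and subcritical in the second.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
We use the criteria of Appendix~\ref{A} and the coefficients computed in Appendix~\ref{B}.

\medskip\noindent$\bullet$ \emph{The points $A$, $B$, $C$.} Each has a multiplier larger than $1$.

\medskip\noindent$\bullet$ \emph{The point $D$.}

\textbf{Hyperbolic case.} The three inequalities say that $j>0$, $kd<2$ and $kj<1$. They hold exactly when both multipliers lie in $(-1,1)$. Strictly reversing any of them puts a multiplier outside $[-1,1]$.

\textbf{Nonhyperbolic case.} Let $j=0$. Then (\ref{I2}) reads
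\[
\bar\ell/\bar y=\ell/y-k(x-b)^2/\bar y .
\]
Suppose $D$ is stable, and start close to $D$ with $\ell<0$. The sequence $\ell_n/y_n$ is nonincreasing and bounded, so $x_n\to b$. Hence $F_1(x_n,y_n)\to0$. Since $F_1(b,y)=bc(y^2-s^2)$ and $b=\sqrt g>0$, we get $y_n\to s$. Thus $\ell_n/y_n\to0$, which contradicts $\ell_n/y_n\le\ell_0/y_0<0$.

If $kd=2$ and $0<2j<d$, the flip coefficient is
\begin{equation}\label{chi1}
\chi=-\frac{2b^2(7j^2+c^2)}{j(d-2j)},
\end{equation}
which is negative for $b\ne0$. For $b=0$ we have $k=2$, and $W$ acts on the curve $Q=0$ by $(x,y)\mapsto(-x,y)$. This curve is a center manifold filled with orbits of period two, which proves (a).

If $kj=1$ and $d<2j$, then
\begin{equation}\label{chi2}
\chi=\frac{8\Psi}{j^2(2j-d)},
\end{equation}
which proves (b).

\medskip\noindent$\bullet$ \emph{The point $E$.}

\textbf{Hyperbolic case.} The characteristic polynomial equals $\alpha T>0$ at $\mu=1$ and $4-2\alpha+\alpha T$ at $\mu=-1$. The product of its roots is $1+\alpha(T-1)$. The Jury conditions give the stated inequalities. Strictly reversing either one puts a root outside the unit circle.

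\textbf{Nonhyperbolic case.} In (a) we have $0<w<2$, and the multipliers are $-1$ and $1-w$. The flip coefficient is
\begin{equation}\label{chi3}
\chi=\frac{8\Theta}{w(2-w)} .
\end{equation}
In (b) the multipliers are $e^{\pm i\vartheta}$ with $2\cos\vartheta=2-\alpha$, so there is no strong resonance. They cross the unit circle transversally as $T$ passes through $1$. The first Lyapunov coefficient has the sign of $\Phi$.
\end{proof}

\paragraph*{Unit step.} For $h=1$ the boundary $T=1$ is the curve $\lambda^2=9\gamma^2/(3\gamma-1)$, $\gamma>1/3$. On it $0<\alpha<5/2$ and $\delta=\alpha(5-2\alpha)/6$. Substitution gives
\[
\Phi=\frac{\alpha^2(1-\alpha)}{45}\Big[(20\alpha^2-33\alpha-29)^2+49+\alpha(181-59\alpha)\Big].
\]
The bracket is positive, so the sign of $\Phi$ changes exactly at radiation, $\gamma=4/3$.

On the boundary in 2(b) we have $27\Psi=1-5c+c^2+45c^4-54c^5$, which takes both signs on the relevant interval $0<c<1/3$. On the boundary in 3(a) we have $\delta=(2-2w-w^2)/3$, so $\Theta$ is a polynomial in $w$ that is nonzero at $w=0$. Hence only finitely many pairs $(\lambda,\gamma)$ remain undecided at unit step. Table~\ref{Tab2} summarizes the outcome.

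\begin{table}[h]
\caption{\label{Tab2}The points $D$ and $E$ for $h=1$. Here ``stable'' means asymptotically stable.}
\begin{tabular}{|c|c|l|}\hline
Point & Hyperbolic sink exactly when & Nonhyperbolic boundary\\ \hline
$D$ & $\max\{2,3\gamma-2\}<\lambda^2<3\gamma$ & $\lambda^2=3\gamma$: unstable\\
 & & $\lambda^2=2$, $\gamma\ne\frac43$: unstable\\
 & & $\lambda^2=3\gamma-2>2$: stable if $\Psi>0$, unstable if $\Psi<0$\\ \hline
$E$ & $\frac{4-6\gamma}{3(2-\gamma)}<T<1$ & $T=\frac{4-6\gamma}{3(2-\gamma)}<1$: stable if $\Theta>0$, unstable if $\Theta<0$\\
 & & $T=1$: stable if $\gamma<\frac43$, $\gamma\ne\frac23$; unstable if $\gamma>\frac43$\\ \hline
\end{tabular}
\end{table}

These results differ from the stability table of \cite{CMC} in the following respects.
\begin{itemize}
\item The point $C$ is never stable, because of its multiplier $7-3\gamma>1$. In the limiting case $\gamma=0$, the point $A$ has the multiplier $-2$ and is also unstable.
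\item The condition $\lambda^2<3\gamma$ does not suffice for the stability of $D$. Its behavior on the two flip boundaries is as in Table~\ref{Tab2}.
\item For $\lambda^2=6$ and $\gamma=4/3$, the point $E$ is a spiral source with Jacobian determinant $4/3$. It is a sink only for the flow.
\end{itemize}

\section{Global dynamical analysis}\label{S:global}

\subsection{The Euler map}

\begin{theorem}\label{T:global}
\begin{enumerate}
\item If $\lambda^2\le\frac32\gamma^2$ and $0<h\le\frac1{12}$, every orbit of $W$ that starts in $\mathcal H$ with $y>0$ converges to $D$.
\item If $\lambda^2>\frac32\gamma^2$, then for every $h>0$ there is a nonempty open subset of $\mathcal H$ whose orbits satisfy $|x_n|\to\infty$.
\end{enumerate}
\end{theorem}

Write $m(x)=g+cx^2-bx$, so that $\psi=1+k(m(x)-gy^2)$.

\begin{proof}[Proof of part 1]
Here $0\le b\le g<1$ and $k\le1/4$.

\emph{Step 1: the rectangle $\mathcal R=\{|x|<1,\ y>0,\ gy^2\le2\}$ is forward invariant.} On $\mathcal R$ we have $0\le m\le2$, so $\psi\ge1/2$. With $Z=gy^2$,
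\[
\bar Z\le Z[1+k(2-Z)]^2\le2,
\]
because the middle expression increases on $[0,2]$ when $k\le1/4$. The bracket in (\ref{I4}) is at least $1-9k/4>0$, so $\bar x<1$. The same identity with $(x,b)$ replaced by $(-x,-b)$ gives $\bar x>-1$. All the initial points in question lie in $\mathcal R$.

\emph{Step 2: within $\mathcal R$, the set $\{\ell\le0\}$ is forward invariant.} We have $\Omega d=\ell(1-bx+sy)-(x-b)^2$ and $d-j=c$. Thus (\ref{I2}) becomes
\begin{equation}\label{ell}
\bar\ell=\ell\Big[\psi-\frac{kj}{d}(1-bx+sy)\Big]-\frac{kc}{d}(x-b)^2 .
\end{equation}
Since $0<j/d\le g$, the bracket is at least
\[
1+k\,[c(x^2-bx)-gy^2-gy]\ge1-k\big(\tfrac14+2+\sqrt2\big)>0 .
\]

\emph{Step 3: within $\mathcal R$, the sector $\{\ell\le0,\ x\ge b\}$ is forward invariant.} In this sector $y\ge s-b(x-b)/s>0$, so $y^2-s^2\ge-2b(x-b)$. Therefore
\begin{align*}
F_1&=-(x-b)\,[c(1-x^2-bx-b^2)+gy^2]+bc(y^2-s^2)\\
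&\ge-(x-b)\,[c(1-x^2-bx+b^2)+gy^2]\ \ge\ -3(x-b).
\end{align*}
This gives $\bar x-b\ge(1-3k)(x-b)\ge0$.

\emph{Step 4: $x_n\to b$, and $y_n$ is bounded away from zero.} Suppose first that $\ell_n>0$ for all $n$. By (\ref{ell}),
\[
\frac{\ell_{n+1}}{y_{n+1}}\le\frac{\ell_n}{y_n}-\frac{kc}{d}\,\frac{(x_n-b)^2}{y_{n+1}} .
\]
As $y_n$ is bounded above, $\sum(x_n-b)^2<\infty$. Also $(1-bx_n)/y_n=\ell_n/y_n+s$ is bounded above, so $y_n$ is bounded away from zero.

Otherwise $\ell_n\le0$ for all large $n$, and then $y_n\ge(1-b)/s$. By Step 3, either $x_n<b$ for all large $n$ or $x_n\ge b$ for all large $n$. By (\ref{I3}), the bounded sequence $S_n=(x_n-r)/y_n$ satisfies
\[
S_{n+1}-S_n=-k(x_n-b)(1-rx_n)/y_{n+1}.
\]
It is thus eventually monotone, and $(x_n-b)(1-rx_n)\to0$.

It remains to see that $1-rx_n$ is bounded away from zero. This is clear if $r<1$, or if $x_n<b$ eventually. If $r=1$ and $x_n\ge b$ eventually, then $S_n$ is negative and eventually nonincreasing. Hence $1-x_n=-S_ny_n$ is bounded away from zero in this case too.

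\emph{Step 5: $y_n\to s$.} Since $m(b)=gs^2$,
\[
\bar y-s=(y-s)\,[1-kgy(y+s)]+ky\,[m(x)-m(b)] .
\]
We have $kgy(y+s)\le(2+\sqrt2)/4<1$. By Step 4, the first bracket stays in $[0,1-\varepsilon]$ for some $\varepsilon>0$, and the last term tends to zero. Hence $y_n\to s$.
\end{proof}

\begin{proof}[Proof of part 2]
Now $b>g$ and $k>0$ is arbitrary. Put $z=y^2$, so that $\bar z=\psi^2z$.

Consider the cone $\{x>X,\ gz<cx^2/2\}$. For large $X$, its points satisfy
\[
\bar x\ge x(1-k+kQ)\ge2x,\qquad 0<\psi\le1-k+kQ .
\]
So the cone is forward invariant, and $x_n\to\infty$ in it. Let $\mathcal E$ be the open set of points whose orbits enter the cone. By (\ref{I4}), $\mathcal E$ contains the ray $\{x>1,\ z=0\}$. The theorem follows whenever $\mathcal E$ meets $\mathcal H$. We distinguish three cases.

\emph{Case 1: $k(b-1)>1$.} Choose $x\in(0,1)$ with $kx(b-x)=1$, and take $z=1-x^2$. Then $\psi=0$ and $\bar x=x+k(1-x^2)(b-x)=1/x>1$. This point of $\mathcal H$ lands on the ray.

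\emph{Case 2: $b\ge1$ and $k(b-1)\le1$.} Here $\psi(B)\in[0,1]$. The set
\[
\mathcal N=\{0<x\le1,\ \Omega\le0,\ z\le\varepsilon\}
\]
shrinks to $B$ as $\varepsilon\to0$. For small $\varepsilon$, its points satisfy $\bar x>0$, $Q-g\ge c/2$ and
\[
-1\le\psi=1+k[x(x-b)+g\Omega]\le1 .
\]
Hence $\bar z\le z$, and $\bar\Omega\le(1+kc)\Omega$ by (\ref{I1}).

Start at the point of $\mathcal N$ on the unit circle with $z=\varepsilon$. Then $\Omega_1<0$, and $|\Omega_n|$ grows geometrically while the orbit stays in $\mathcal N$. Since $|\Omega|\le\varepsilon$ on $\mathcal N$, the orbit leaves $\mathcal N$, and it can only do so into $x>1$. The exit point tends to $B$ as $\varepsilon\to0$. So it suffices to show that all points with $x>1$ close enough to $B$ lie in $\mathcal E$.

By (\ref{I4}) there are $\eta>0$ and $1<\nu<\mu$ such that, on $\mathcal U=\{1<x\le1+\eta,\ z\le\eta\}$,
\[
\bar x-1\ge\mu(x-1)+k(b-g)z,\qquad \bar z\le\nu z .
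\]
An orbit starting in $\mathcal U$ leaves it at a finite time $N$, and
\[
\frac{z_N}{x_N-1}\le\frac{\nu}{k(b-g)}\Big(\frac\nu\mu\Big)^{N-1}.
\]
As the starting point tends to $B$, we have $N\to\infty$ while $x_N$ stays bounded. Hence $z_N\to0$, and so $x_N>1+\eta$. The exit points therefore approach a compact part of the ray, and they eventually lie in $\mathcal E$.

\emph{Case 3: $g<b<1$.} In the variables $(x-1,z)$, the linearization of $W$ at $B$ acts on the slope $\rho=(x-1)/z$ by
\[
P(\rho)=\frac{(1+2kc)\rho+k(b-g)}{\nu},\qquad \nu=[1+k(1-b)]^2 .
\]
The affine function $P(\rho)-\rho$ equals $k^2(1-b)^2/(2\nu)$ at $\rho=-1/2$ and $k(b-g)/\nu$ at $\rho=0$. Both values are positive, so $P^N(-1/2)>0$ for some $N$.

Choose $\rho_1<\rho_2<-1/2$ with $P^N(\rho_1)>0$. For small $\varepsilon$, the connected open set
\[
\mathcal O=\{x=1+\rho z,\ \rho_1<\rho<\rho_2,\ 0<z<\varepsilon,\ y>0\}
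\]
lies in $\mathcal H$, has $B$ in its closure, and satisfies $W^N(\mathcal O)\subset\{x>1,\ z>0\}$.

Identity (\ref{I4}) can be rewritten as
\begin{equation}\label{U}
\bar x-1=\psi(x-1)+k(x-1)(cx+bx-g)+k(b-g)z .
\end{equation}
In particular, $x>1$ and $\psi\ge0$ imply $\bar x>1$.

Suppose that $\psi\circ W^n$ fails to be positive on $\mathcal O$ for some $n\ge N$, and take the first such $n$. This function is positive near $B$, so by connectedness it vanishes at a point of $\mathcal O$. By (\ref{U}) that point lands on the ray, and we are done.

Otherwise, every orbit from $\mathcal O$ has $x_n>1$, $z_n>0$ and $0<\psi\le1+kx_n^2$ for all $n\ge N$. By (\ref{U}), the quantity $U_n=(x_n-1)/\sqrt{z_n}$ satisfies
\[
\frac{U_{n+1}}{U_n}\ge1+\frac{kcx_n}{1+kx_n^2}\ge1+\frac{kc}{(1+k)x_n}.
\]
If $x_n$ did not tend to infinity, this would force $U_n\to\infty$. Then $gz_n\le c(x_n-1)^2$ for large $n$, and (\ref{I4}) would give $x_{n+1}-1\ge(1+2kc)(x_n-1)$, a contradiction. So $x_n\to\infty$ on all of $\mathcal O$.
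\end{proof}

\subsection{A map valid for every step size}\label{S:new}

On $\mathcal H\setminus\{B,C\}$ use the coordinates
\[
\theta=\artanh x\in\mathbb R,\qquad \sigma=\frac{y^2}{1-x^2}\in[0,1].
\]
The axis is $\sigma=0$ and the arc is $\sigma=1$. In the interior put $R=\ln[\sigma/(1-\sigma)]=\ln(V/\rho_m)$. The flow (\ref{flow}) becomes
\[
\theta'=3[\sigma(b-gx)-cx],\qquad R'=6(g-bx).
\]
For $\lambda\ge0$, define $M:(\theta,\sigma)\mapsto(\bar\theta,\bar\sigma)$ by
\begin{align}
\bar\theta&=\theta+k\,[\bar\sigma(b-g\bar x)-c\bar x+g(\bar\sigma-\sigma)],\label{M1}\\
\bar\sigma&=\frac{\sigma e^{2k(g-b\bar x)}}{1-\sigma+\sigma e^{2k(g-b\bar x)}},\label{M2}
\end{align}
where $\bar x=\tanh\bar\theta$, and set $M(B)=B$, $M(C)=C$. For $\lambda<0$, reflect in $x$.

In the interior, (\ref{M2}) says $\bar R=R+2k(g-b\bar x)$. Thus $M$ is the backward Euler scheme in $(\theta,R)$ with one extra term, $kg(\bar\sigma-\sigma)=O(h^2)$. It is a first-order scheme, like $W$. The extra term ensures unique solvability for every step.

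\begin{theorem}\label{T:new}
For all $\lambda$, all $0<\gamma<2$ and all $h>0$, the following hold.
\begin{enumerate}
\item $M$ is a homeomorphism of $\mathcal H$ that preserves the interior, the axis and the arc.
\item Every interior orbit converges to $E$ if $\lambda^2>3\gamma$, and to $D$ if $\lambda^2\le3\gamma$. This limit is asymptotically stable in $\mathcal H$.
\item Every orbit in $\mathcal H$ has the same limit as the solution of the flow with the same initial point. The only periodic points of $M$ are the fixed points in Table~\ref{Tab1}.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Solvability.} Write (\ref{M1}) as
\[
\bar\theta+kc\bar x-k\bar\sigma\,[b+g(1-\bar x)]=\theta-kg\sigma .
\]
Both $\bar\sigma$ and $b+g(1-\bar x)$ are nonnegative, nonincreasing functions of $\bar\theta$. The left side therefore has derivative at least $1$. So there is a unique solution $\bar\theta$, and it depends smoothly on $(\theta,\sigma)$.

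Conversely, given $(\bar\theta,\bar\sigma)$, equation (\ref{M2}) determines $\sigma$, and then (\ref{M1}) determines $\theta$. Since $\bar\theta-\theta$ is bounded, $M$ and its inverse are continuous at $B$ and $C$. Equation (\ref{M2}) preserves each of $\sigma=0$, $\sigma=1$ and $0<\sigma<1$. This proves part 1.

\emph{A convergence criterion.} Suppose that
\begin{equation}\label{crit}
\theta_{n+1}=\theta_n+k'(x_\infty-x_{n+1})+o(1),\qquad k'>0,\quad |x_\infty|<1 .
\end{equation}
Then $x_n\to x_\infty$. Indeed, fix $\varepsilon>0$. For large $n$, the inequality $\theta_{n+1}>\artanh x_\infty+\varepsilon$ forces $\theta_{n+1}\le\theta_n-\eta$, with $\eta>0$ independent of $n$. So the sequence falls below $\artanh x_\infty+\varepsilon$ and stays there. The lower bound is proved in the same way.

If $\sigma_n\to1$ and $b<1$, then (\ref{M1}) has the form (\ref{crit}) with $x_\infty=b$. In that case the orbit converges to $D$.

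\emph{Interior orbits, $b\le g$.} The sequence $R_n$ increases. If it were bounded, then $g-bx_n\to0$, which requires $b=g$ and $x_n\to1$. But (\ref{M1}) would then give $\theta_{n+1}-\theta_n\to-kc<0$, which is incompatible with $\theta_n\to+\infty$. Hence $\sigma_n\to1$, and the orbit converges to $D$.

\emph{Interior orbits, $b>g$.} Put
\[
x_*=\tanh\theta_*=\frac gb,\qquad \sigma_*=\frac{cg}{b^2-g^2},\qquad
\mathcal L=2\ln\cosh(\theta-\theta_*)+\ln(1+e^R)-\sigma_*R .
\]
Monotone functions of this kind were used for the flow in \cite{ALU}. What matters here is that $\mathcal L$ is convex in $(\theta,R)$. Its derivatives are
\[
\mathcal L_\theta=\frac{2(bx-g)}{b-gx},\qquad \mathcal L_R=\sigma-\sigma_* .
\]
By convexity, $\bar{\mathcal L}-\mathcal L\le\bar{\mathcal L}_\theta(\bar\theta-\theta)+\bar{\mathcal L}_R(\bar R-R)$. Insert (\ref{M1}), (\ref{M2}) and the identity
\[
\sigma_*(b-gx)-cx=\frac{cb(g-bx)}{b^2-g^2}
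\]
to obtain
\begin{equation}\label{decay}
\bar{\mathcal L}-\mathcal L\le-\frac{2k}{b-g\bar x}\left[\frac{cb\,(g-b\bar x)^2}{b^2-g^2}+g\,(g-b\bar x)(\bar\sigma-\sigma)\right].
\end{equation}
Both terms in the bracket are nonnegative, because $\bar\sigma-\sigma$ has the sign of $g-b\bar x$. Also $0<b-g\bar x<b+g$.

Suppose $\mathcal L_n$ is bounded below. Then (\ref{decay}) gives $x_n\to x_*$. Hence $\theta_{n+1}-\theta_n\to0$ and $\sigma_{n+1}-\sigma_n\to0$, and (\ref{M1}) gives $\sigma_n\to\sigma_*$. In particular $\sigma_*\le1$. There are now three possibilities.
\begin{itemize}
\item If $b^2>g$, then $\sigma_*<1$ and $\mathcal L\ge0$. The orbit converges to $(\theta_*,\sigma_*)$, which is $E$.
\item If $b^2=g$, then $\sigma_*=1$, $x_*=b$ and $\mathcal L\ge0$. The orbit converges to $D$.
\item If $b^2<g$, then $\sigma_*>1$, so $\mathcal L_n\to-\infty$. This forces $R_n\to+\infty$, that is, $\sigma_n\to1$. The orbit converges to $D$.
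\end{itemize}

\emph{Stability.} For $b^2>g$, the function $\mathcal L$ has a strict minimum at $E$. For $b^2=g$, it equals $2\ln\cosh(\theta-\theta_*)-\ln\sigma$, extends to the arc, and has a strict minimum at $D$. In both cases (\ref{decay}) gives stability. For $b^2<g$, the Jacobian of $M$ at $D$ in $(\theta,\sigma)$ is triangular. Its diagonal entries $(1+kd)^{-1}$ and $e^{-2kj}$ lie in $(0,1)$.

\emph{Boundary orbits.} On the axis, $\bar\theta=\theta-kc\bar x$, so the limit is $A$ by (\ref{crit}). On the arc, $\bar\theta=\theta+k(b-\bar x)$. The limit is $D$ if $b<1$. If $b\ge1$, then $\theta_n$ increases without a finite limit, so the limit is $B$. This completes part 2.

The flow has the same limits on the boundary, since $x'=-3cx(1-x^2)$ on the axis and $x'=3(1-x^2)(b-x)$ on the arc. In the interior it has the same limits by \cite{ALU}. Finally, the points of Table~\ref{Tab1} are fixed by $M$, and every orbit converges to one of them. So there is no other periodic point.
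\end{proof}

\section{Cosmological implications}\label{S:cosmo}

The point $D$ describes accelerated expansion when $\lambda^2<2$. At unit step it then has the multiplier $\lambda^2/2-2<-1$. So the map of \cite{CMC} destabilizes every accelerating scalar field dominated solution, whatever the fluid.

At the scaling point, the field carries the fraction $\Omega_\phi=3\gamma/\lambda^2$ of the energy. For $\gamma\ge2/3$ and $h\le1$, Theorem~\ref{T:local} says that $E$ is a hyperbolic sink exactly when
\[
3h\gamma\,(1-\Omega_\phi)<1 .
\]
At unit step this requires $\Omega_\phi>2/3$ for dust and $\Omega_\phi>3/4$ for radiation. A subdominant scaling field is thus always unstable in these two cases. For dust with $\lambda^2$ slightly above $9/2$, nearby orbits approach an attracting invariant circle inside $\mathcal H$. The resulting permanent oscillation has no counterpart in the Friedmann equations.

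Reducing the step cures these local defects, but not the global one. The threshold $\lambda^2=3\gamma^2/2$ of Theorem~\ref{T:global} lies strictly below the transition at $\lambda^2=3\gamma$. For dust it is $\lambda^2=3/2$, inside the accelerating range. Above it, some physical initial data acquire a negative fluid density and diverge, at every step size. The map $M$ has none of these defects.

\section{Discussion and concluding remarks}\label{S:end}

We have found the stability thresholds of the discrete quintessence model and the exact range of models for which a small Euler step gives global convergence. We have also given a replacement map that needs no restriction on the step. For the two maps $W$ and $M$, which discretize the same equations, the late-time attractor can be unstable and globally attracting respectively. Its loss of stability under $W$ therefore carries no cosmological information.

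Some questions remain. Theorem~\ref{T:local} does not decide the zeros of $\Psi$, $\Theta$ and $\Phi$ on their boundaries, the double multiplier $-1$ at $D$, or the resonances $\alpha=2,3,4$ at $T=1$. These have codimension two. In Theorem~\ref{T:global} the threshold in $\lambda$ is sharp, but we do not claim that the step bound $1/12$ is optimal. The map $M$ is of first order and requires one scalar monotone equation to be solved at each step. An explicit or higher-order map with the same properties would be of interest.

\appendix

\section{Stability criteria}\label{A}

We use the following standard facts \cite{Kuz}. Place the fixed point at the origin and write
\[
W(\mathbf u)=\mathbf u+k\,[L\mathbf u+N_2(\mathbf u,\mathbf u)+N_3(\mathbf u)],
\]
with $N_2$ symmetric bilinear and $N_3$ cubic. Let $J=I+kL$.

\paragraph*{Linearization.} The point is asymptotically stable if both multipliers lie inside the unit circle. It is unstable if one lies outside, whatever happens on a center manifold.

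\paragraph*{Flip.} Let one multiplier be $-1$ and the other lie in $(-1,1)$. The point then has the stability of the map restricted to a center manifold. Choose $Jq=-q$ and $J^{\mathsf T}p=-p$ with $p\cdot q=1$. The restricted map has the normal form $\xi\mapsto-\xi+\chi\xi^3+O(\xi^4)$, where
\[
\chi=k\,p\cdot[N_3(q)-2N_2(q,\mathbf r)],\qquad \mathbf r=L^{-1}N_2(q,q).
\]
Its Schwarzian derivative at $0$ is $-6\chi$. The point is asymptotically stable if $\chi>0$ and unstable if $\chi<0$.

\paragraph*{Neimark--Sacker.} Let the multipliers be $e^{\pm i\vartheta}$, not roots of unity of order at most four. The normal form is
\[
W_0(\zeta)=e^{i\vartheta}\zeta(1+\kappa|\zeta|^2)+O(|\zeta|^4).
\]
If $\operatorname{Re}\kappa<0$, the point is asymptotically stable, and a transversal outward crossing of the multipliers creates an attracting invariant circle. If $\operatorname{Re}\kappa>0$, the point is unstable and the bifurcation is subcritical.

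The following form of the coefficient, a discrete version of the divergence test for a Hopf point, shortens the calculation.

\begin{lemma}\label{L}
In the Neimark--Sacker case, let $\Sigma$ be positive definite with $J\Sigma J^{\mathsf T}=\Sigma$. For a quadratic form, let $\langle\cdot\rangle$ denote replacing the products of coordinates by the entries of $\Sigma$. Put $\mathbf m=-L^{-1}\langle N_2\rangle$, and expand $\det DW=1+\Delta_1+\Delta_2+\cdots$ in homogeneous terms. Then $\operatorname{Re}\kappa$ has the sign of
\[
\Lambda=\Delta_1(\mathbf m)+\langle\Delta_2\rangle-\tfrac12\langle\Delta_1^2\rangle .
\]
\end{lemma}

\begin{proof}
Let $W\circ\Gamma=\Gamma\circ W_0$, and take averages over the circle $|\zeta|=\rho$. The invariant matrix $\Sigma$ is unique up to scale. So the second moments of $\Gamma$ are $c_0\rho^2\Sigma+O(\rho^3)$ for some $c_0>0$. Averaging the conjugacy equation shows that the mean of $\Gamma$ is $c_0\rho^2\mathbf m+O(\rho^3)$. By the chain rule,
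\[
\ln\det DW(\Gamma(\zeta))=4\rho^2\operatorname{Re}\kappa+\ln|\det D\Gamma(e^{i\vartheta}\zeta)|-\ln|\det D\Gamma(\zeta)|+O(\rho^3).
\]
The two logarithms on the right have the same average. Hence $c_0\Lambda=4\operatorname{Re}\kappa$.
\end{proof}

\section{Normal form calculations for the points $D$ and $E$}\label{B}

\subsection{The point $D$}

Put $x=b+u$ and $y=s(1+v)$. Then
\[
L=\begin{pmatrix}2cb^2-d&2bcd\\(2c-1)b&-2gd\end{pmatrix},\qquad
N_2=\begin{pmatrix}3cbu^2-2gd\,uv+bcd\,v^2\\ cu^2+(2c-1)b\,uv-3gd\,v^2\end{pmatrix},\qquad
N_3=(cu^2-gd\,v^2)\begin{pmatrix}u\\v\end{pmatrix}.
\]
We use $b^2=1-d$ and $d=c+j$ below.

For $kd=2$, take $q=(d,-b)$ and $p=(1-2c,\,2bc)/(d-2c)$. Then
\begin{gather*}
N_2(q,q)=d\,\big(b(2d+c),\ c-2b^2\big),\qquad N_3(q)=d(c-b^2)\,q,\\
r_1=-bd\Big(2+\frac cj\Big),\qquad r_2=2b^2+\frac{c(b^2-d)}{2j},\\
(d-2c)\,p\cdot2N_2(q,\mathbf r)=2b(d+c-cd-2c^2)\,r_1+2d(4c-d-cd-2c^2)\,r_2 .
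\end{gather*}
Substitution in the formula for $\chi$ gives (\ref{chi1}).

For $kj=1$, take $q=(2bc,\,2c-1)$ and $p=(b,d)/(2c-d)$. With $K=2c^2+c+d(1-4c)$,
\begin{gather*}
N_2(q,q)=\big(bc\,[12c^2+d(5-16c)],\ 12c^3-8c^2+2c-d(16c^2-13c+3)\big),\\
N_3(q)=[4c^3-d(1-5c+8c^2)]\,q,\\
r_1=-\frac{2bcK}{j},\qquad 2d\,r_2=12c^2+d(5-16c)+\frac{2(2cb^2-d)K}{j},\\
(2c-d)\,p\cdot2N_2(q,\mathbf r)=b\,[12c^2+d(3-10c)]\,r_1+2d\,[6c^2-4c+d(3-5c)]\,r_2 .
\end{gather*}
Substitution gives (\ref{chi2}).

\subsection{The point $E$}

Put $x=x_E(1+u)$ and $y=y_E(1+v)$. In this subsection let $a=\alpha-\delta>0$ and $f=kg-2\delta$. Then
\[
kL=\begin{pmatrix}2\delta-\alpha&2a\\-f&-2\delta\end{pmatrix},\qquad
kN_2=\begin{pmatrix}3\delta u^2-2\delta uv+av^2\\ \delta u^2-fuv-3\delta v^2\end{pmatrix},\qquad
kN_3=\delta(u^2-v^2)\begin{pmatrix}u\\v\end{pmatrix},
\]
and $\det(kL)=2af-2\delta(2\delta-\alpha)=\alpha T$.

\paragraph*{Flip boundary.} With $t=w-2\delta$, the boundary condition reads $af=(1-\delta)t$. Take $q=(2a,t)$ and $p=(1-\delta,-a)/[a(2-w)]$. Put
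\[
X=w-\frac{2\delta(w^2+6w+4)}{w},\qquad Y=\frac{w^2+4w\delta+24\delta}{2}.
\]
Then
\begin{gather*}
kN_2(q,q)=\big(2aY,\ 4\delta a^2-(2+\delta)t^2\big),\qquad kN_3(q)=\delta(w+4)(3w+4-4\delta)\,q,\\
r_1=2aX,\qquad r_2=Y+(t+2)X,\\
a(2-w)\,p\cdot2kN_2(q,\mathbf r)=[w^2+\delta(8-10w-5w^2)+2\delta^2(w-6)]\,r_1+2a\,[2w+\delta(w-6)]\,r_2 .
\end{gather*}
Substitution gives (\ref{chi3}).

\paragraph*{Neimark--Sacker boundary.} Here $2af=\alpha+2\delta(2\delta-\alpha)$. An invariant matrix $\Sigma$ is given by
\[
\langle u^2\rangle=2a,\qquad \langle uv\rangle=\tfrac12(\alpha-4\delta),\qquad \langle v^2\rangle=f .
\]
It is positive definite, since $a>0$ and $\det\Sigma=\alpha(4-\alpha)/4$. The remaining data of Lemma~\ref{L} are
\begin{align*}
\mathbf m&=\Big(\frac{\alpha(10\delta-1)}{2},\ \frac{\alpha\,[(\alpha-2\delta)(10\delta-1)-1-8\delta]}{4a}\Big),\\
\Delta_1&=[2\delta(3-6\delta-2a)-f(1+3\delta-a)]\,u+2(\alpha-4\delta+\alpha\delta)\,v,\\
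\Delta_2&=\delta(4-\alpha-6f)\,u^2-2\delta(18\delta+f+4a)\,uv+(a-3\delta+13\delta^2+a\delta)\,v^2 .
\end{align*}
Eliminating $a$ and $f$ on the right-hand sides gives
\begin{align*}
\frac{4a}{\alpha}\,\Delta_1(\mathbf m)&=-\alpha+8\delta-3\alpha^2-26\alpha\delta+64\delta^2+38\alpha^2\delta-36\alpha\delta^2-80\alpha^2\delta^2,\\
\frac{4a}{\alpha}\,\langle\Delta_2\rangle&=2\alpha-8\delta+4\alpha\delta+16\delta^2-24\alpha^2\delta+88\alpha\delta^2,\\
\frac{2a}{\alpha}\,\langle\Delta_1^2\rangle&=\alpha-36\alpha\delta+64\delta^2+3\alpha^3+42\alpha^2\delta-44\alpha\delta^2-38\alpha^3\delta-24\alpha^2\delta^2+80\alpha^3\delta^2 .
\end{align*}
The first line plus the second, minus the third, is $\Phi$. Hence $\Lambda=\alpha\Phi/(4a)$, and $\operatorname{Re}\kappa$ has the sign of $\Phi$.

\begin{thebibliography}{11}

\bibitem{Bahamonde} S.~Bahamonde, C.~G.~B\"ohmer, S.~Carloni, E.~J.~Copeland, W.~Fang and N.~Tamanini, Dynamical systems applied to cosmology: dark energy and modified gravity, Phys.\ Rep.\ \textbf{775--777}, 1 (2018).

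\bibitem{CLW} E.~J.~Copeland, A.~R.~Liddle and D.~Wands, Exponential potentials and cosmological scaling solutions, Phys.\ Rev.\ D \textbf{57}, 4686 (1998).

\bibitem{ALU} A.~Alho, W.~C.~Lim and C.~Uggla, Cosmological global dynamical systems analysis, Class.\ Quantum Grav.\ \textbf{39}, 145010 (2022), arXiv:2201.07596.

\bibitem{CMC} S.~Chakraborty, S.~Mishra and S.~Chakraborty, Dynamical system analysis of quintessence dark energy model, arXiv:2406.10692.

\bibitem{SH} A.~M.~Stuart and A.~R.~Humphries, \emph{Dynamical Systems and Numerical Analysis} (Cambridge University Press, 1996).

\bibitem{Mickens} R.~E.~Mickens, Dynamic consistency: a fundamental principle for constructing nonstandard finite difference schemes for differential equations, J.\ Difference Equ.\ Appl.\ \textbf{11}, 645 (2005).

\bibitem{LT} M.~Lemos-Silva and D.~F.~M.~Torres, The Lotka--Volterra dynamical system and its discretization, arXiv:2309.13093.

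\bibitem{CP} J.~Cresson and F.~Pierret, Non standard finite difference scheme preserving dynamical properties, arXiv:1410.6661.

\bibitem{Pezzella} M.~Pezzella, Stable positive integral deferred correction methods for positive dynamical systems, arXiv:2606.29523.

\bibitem{Hong} W.~E.~Hong, Convergence problems in nonlocal dynamics with nonlinearity, arXiv:2205.09213.

\bibitem{Kuz} Yu.~A.~Kuznetsov, \emph{Elements of Applied Bifurcation Theory}, 3rd ed.\ (Springer, 2004), Chapters 4 and 5.

\end{thebibliography}

\end{document}
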